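# Unitary completions for $\mathrm{GL}_2(\mathbb Q_p)$ with non-semisimple Frobenius: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paškūnas proved, for $p>2$, that the locally algebraic representation attached to a two-dimensional crystalline representation with non-semisimple Frobenius has an admissible, topologically irreducible completion, and that Colmez's functor recovers the Galois representation from it. His proof approximates by the semisimple case, which is the theorem of Berger and Breuil. We give a direct algebraic proof that uses neither approximation nor the Berger–Breuil theorem. The key point is that, inside the Wach module, the Hecke relation for the spherical vector is the Cayley–Hamilton identity for Frobenius. The proof works for every $p$, treats equal and distinct eigenvalues together, and also constructs the invariant norm.

## 1. Introduction

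Let $L/\mathbb Q_p$ be a finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. Let $G=\mathrm{GL}_2(\mathbb Q_p)$ and let $B$ be its upper triangular subgroup. Induction is smooth and unnormalized. We write $\mathrm{nr}(t)$ for the unramified character with $p\mapsto t$. Class field theory sends $p$ to a geometric Frobenius, and the cyclotomic character has Hodge–Tate weight $1$.

Fix $k\ge2$ and put $h=k-1$. Let $\alpha,\beta\in\varpi\mathcal O$ satisfy $\mathrm{val}(\alpha\beta)=h$ and $\alpha/\beta\ne p^{\pm1}$. Put $a=\alpha+\beta$, $d=\alpha\beta$, and
$$\rho=\mathrm{Ind}_B^G\big(\mathrm{nr}(\alpha^{-1})\otimes \mathrm{nr}(\beta^{-1})|\cdot|^{-1}\big),\qquad W=\mathrm{Sym}^{k-2}L^2,\qquad \pi=\rho\otimes W .$$
Let $V=V_{\alpha,\beta}$ be the crystalline representation with Hodge–Tate weights $0,h$ such that $D_{\rm cris}(V^*)=L\delta_1\oplus L\delta_2$, where
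$$\varphi\delta_1=d\delta_2,\qquad \varphi\delta_2=-\delta_1+a\delta_2,\qquad \mathrm{Fil}^1=\dots=\mathrm{Fil}^h=L\delta_1 .$$
Every $\varphi$-stable line has Hodge number $0$ and positive slope, so $V$ exists and is irreducible [CF]. When $d=p^{k-1}$, it is Breuil's $V_{k,a}$. Let $\mathbf V$ denote Colmez's functor.

**Theorem A.** *Let $p$ be any prime. The representation $\pi$ has a $G$-invariant norm, and any two such norms are equivalent. The completion $E$ is admissible and topologically irreducible. If $E^0$ is its unit ball, then $E^0/\varpi E^0$ has finite length and*
$$\mathbf V(E):=L\otimes_{\mathcal O}\varprojlim_n\mathbf V(E^0/\varpi^nE^0)\cong V_{\alpha,\beta}.$$

Taking $\alpha=\beta=\lambda$ and twisting by $\eta\circ\det$ gives the following.

**Corollary B.** *Let $\chi:\mathbb Q_p^\times\to L^\times$ be smooth, with $\chi(p)^2p^{k-1}\in\mathcal O^\times$. Write $\chi=\mathrm{nr}(\lambda^{-1})\eta$ with $\eta$ unitary. Then $(\mathrm{Ind}_B^G\chi\otimes\chi|\cdot|^{-1})\otimes\mathrm{Sym}^{k-2}L^2$ has a $G$-invariant norm. Its completion $E$ for any such norm is admissible and topologically irreducible, and $\mathbf V(E)\cong V_{\lambda,\lambda}\otimes\eta$.*

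This contains the main theorem of Paškūnas [Pa1, Theorems 1.1 and 4.4]. There $\lambda=\chi(p)^{-1}$, the representation $V_{\lambda,\lambda}$ is written $V_{k,2\chi(p)^{-1}}$, and $\eta$ is written $\chi|\chi|$. As in the proof given there, $\chi|\chi|$ is to be normalized to be trivial at $p$, so that the unramified part of $\chi$ is counted only once.

### Earlier work

Breuil [Br] treated small weights by computing reductions modulo $p$. Berger and Breuil [BB], following an idea of Colmez, treated $\alpha\ne\beta$. They describe the completion using spaces of $\mathcal C^r$ functions, and match the intertwining operator that exchanges $\alpha$ and $\beta$ with the Hodge filtration. This operator degenerates when $\alpha=\beta$.

Paškūnas [Pa1] treated $\alpha=\beta$ and $p>2$ by approximation. Besides [BB], his proof uses:

- the coefficient systems of Schneider–Stuhler and Vignéras;
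- the families of Berger–Li–Zhu [BLZ] and their explicit reductions;
- Berger's compatibility of the $p$-adic and mod $p$ correspondences.

He obtains the existence of the norm from Colmez's construction of the correspondence and computation of its locally algebraic vectors.

The later classification theorems of [Pa2] and [CDP], the latter valid for all $p$, build on [BB]. The approach to uniqueness of completions in [CEGGPS] uses global patching. The proof in [Pa1] is the simplest earlier proof that I know.

### What is new

The contribution is the proof. It uses none of the theorems just listed, no $p$-adic function spaces, and no explicit reduction modulo $p$. Its inputs are the general facts stated in §2, chiefly the existence of Wach modules and the definition and exactness of $\mathbf V$.

The new step is Proposition 5. If $N$ is the Wach module of $V$, then, as a representation of the mirabolic subgroup,
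$$\pi\;\cong\;\varinjlim_{\varphi}\Big(\bigcup_m(\varphi^m)^*N\Big/X^hN\Big)[1/p].$$
The map comes from the Cayley–Hamilton identity, and it is bijective by a dimension count. Frobenius is never diagonalized. Every assertion of Theorem A is then read off from the evident lattice on the right.

Several ideas are borrowed. The mirabolic action on $(\varphi,\Gamma)$-modules is due to Colmez [Co1]. So is the realization of locally algebraic vectors as polar parts, in his Kirillov model [Co2, Ch. VI]. Wach modules already play a central role in [BB]. Proving admissibility by cutting the tree in two is a form of an argument of Colmez and Berger–Breuil. Working with torsion modules over $\mathcal O[[X]][\varphi]$, rather than their duals, follows Emerton [Em2].

## 2. Notation and the results used

Let $K=\mathrm{GL}_2(\mathbb Z_p)$ and let $Z$ be the centre of $G$. Put
$$P=\begin{pmatrix}\mathbb Q_p^\times&\mathbb Q_p\\0&1\end{pmatrix},\qquad P^+=\begin{pmatrix}\mathbb Z_p\setminus\{0\}&\mathbb Z_p\\0&1\end{pmatrix},\qquad P_0=P\cap K,\qquad \Gamma=\begin{pmatrix}\mathbb Z_p^\times&0\\0&1\end{pmatrix},$$
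$$\varphi=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad X=n(1)-1,\qquad g_i=n(i)\varphi\quad(0\le i<p).$$
We have $G=PKZ$, $P\cap KZ=P_0$, $P=\bigcup_m\varphi^{-m}P^+$ and $P_0\varphi P_0=\bigsqcup_i g_iP_0$. The operator $U=\frac1p\sum_i g_i$ therefore preserves the $P_0$-invariants of any $L[P]$-module.

Let $\Lambda=\mathcal O[[X]]$, and let $\mathcal O_{\mathcal E}$ be the $\varpi$-adic completion of $\Lambda[1/X]$. These rings carry the usual actions of $\varphi$ and $\Gamma$. We write $\varphi(X)=(1+X)^p-1=qX$, so that $q(0)=p$.

We use Fontaine's equivalence $D'\mapsto V(D')$ between étale $(\varphi,\Gamma)$-modules over $\mathcal O_{\mathcal E}$ and Galois representations [Fo]. Such a module is a $P^+$-module, with $n(b)$ acting as $(1+X)^b$, and $D'=\bigoplus_i g_iD'$. The operator $\psi$ is defined by $\psi(\sum g_ix_i)=x_0$. On $\mathcal O_{\mathcal E}$ it preserves $\Lambda$.

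### 2.1. Wach modules

Fix a Galois-stable lattice $V^0\subset V$, with $(\varphi,\Gamma)$-module $D$, and put $\Delta=D_{\rm cris}(V)$. On $\Delta$ the operator $\varphi^{-1}$ has trace $a$ and determinant $d$. By Cayley–Hamilton,
$$d\varphi^2-a\varphi+1=0\quad\text{on }\Delta. \tag{1}$$
Moreover, $\mathrm{Fil}^0\Delta=\delta_1^\perp$ is a line that is not $\varphi$-stable.

By [Be, §§II.1, III.4], recalled with coefficients in [BLZ, §2.2], there is a $\Lambda$-submodule $N\subset D$ with the following properties. We write $N_m=\Lambda\,\varphi^m(N)$.

- **(W1)** $N$ is free over $\Lambda$ on an $\mathcal O_{\mathcal E}$-basis $e_1,e_2$ of $D$. It is $\Gamma$-stable, and $\Gamma$ acts trivially on $N/XN$.
- **(W2)** $q^hN_1\subset N\subset N_1$.
- **(W3)** There is an isomorphism $(N/XN)[1/p]\cong\Delta$ such that the resulting map $\epsilon:N[1/p,1/q]\to\Delta$, evaluation at $X=0$, satisfies $\epsilon(\varphi x)=\varphi\epsilon(x)$ for $x\in N[1/p]$. It maps $\{x\in N[1/p]:\varphi x\in N[1/p]\}$ onto $\mathrm{Fil}^0\Delta$.

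These facts are usually stated for $V(-h)$, whose Wach module is $X^hN$ with the action of $\Gamma$ twisted.

### 2.2. Two facts about representations of $G$

Since $\alpha/\beta\neq p^{\pm1}$, the representation $\rho$ is absolutely irreducible [BH, §9.6]. Hence $\pi$ is irreducible [Pr].

A finitely generated admissible smooth $\mathbb F$-representation of $G$ has finite length [Em1, Theorem 2.3.8]. We use this only to know that $\mathbf V$ applies.

### 2.3. Colmez's functor

We recall the construction in [Co2, Ch. IV]. Let $\sigma$ be a smooth $\mathcal O[G]$-module of finite length with a central character. Choose a finite $KZ$-stable submodule generating $\sigma$, and let $\sigma^+$ be the $\mathcal O[P^+]$-module that it generates.

The Pontryagin dual $(\sigma^+)^\vee$ is finitely generated over $\Lambda$. The module $\mathbf D(\sigma)=(\sigma^+)^\vee[1/X]$ is an étale $(\varphi,\Gamma)$-module, independent of the choice made. Its operator $\psi$ extends the transpose of $\varphi:\sigma^+\to\sigma^+$. By definition, $\mathbf V(\sigma)$ is the Tate dual of $V(\mathbf D(\sigma))$. The functor $\mathbf V$ is exact, covariant and compatible with twists.

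Passing to the limit gives an exact functor on unitary Banach representations $E$ with a central character and with $E^0/\varpi E^0$ of finite length. It is independent of the open bounded invariant lattice $E^0$, and $\dim_L\mathbf V(E)=\dim_{\mathbb F}\mathbf V(E^0/\varpi E^0)$.

We also use the residue pairing [Co1, §I.2]. For an étale $(\varphi,\Gamma)$-module $D'$ of finite length, it identifies the Pontryagin dual of $D'$ with the $(\varphi,\Gamma)$-module $\check D'$ of the Tate dual of $V(D')$. This identification is $P_0$-equivariant, and the transpose of $\varphi$ is $\psi$.

**Lemma 1.**

(a) *If $\mathbf V(E)=0$, then $E$ is finite-dimensional.*

(b) *An $\mathcal O[P^+]$-linear map $j:D'\to\sigma^+$ with open kernel induces, functorially, a Galois-equivariant map $V(D')\to\mathbf V(\sigma)$. If $\varpi^c$ kills the cokernel of $j$, then it kills the cokernel of the induced map.*

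*Proof.* (a) Let $\sigma=E^0/\varpi E^0$. The finitely generated $\mathbb F[[X]]$-module $(\sigma^+)^\vee$ is torsion, so $\sigma^+$ is finite. Hence $\varphi\sigma^+=\sigma^+$, and $\sigma=\bigcup_m\varphi^{-m}\sigma^+$ is finite.

(b) Dualize $j$ and invert $X$. We obtain an $\mathcal O_{\mathcal E}$-linear map $\mathbf D(\sigma)\to\check D'$ that commutes with $\Gamma$ and $\psi$. Its kernel is killed by $\varpi^c$ if the cokernel of $j$ is. It also commutes with $\varphi$, because $\varphi x$ is the unique $y$ with $\psi(y)=x$ and $\psi((1+X)^{-i}y)=0$ for $0<i<p$. Now apply Fontaine's functor and take Tate duals. ∎

## 3. The Hecke relation

Let $v\in\rho$ be the $K$-fixed function with $v(1)=1$. The next lemma is the usual presentation of an unramified principal series, restricted to $P$. We include the proof for completeness.

**Lemma 2.** *The vector $f=v$ satisfies*
$$d\,Uf-af+\varphi^{-1}f=0. \tag{2}$$
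*If $H$ is an $L[P]$-module and $f\in H^{P_0}$ satisfies (2), then there is a $P$-map $\rho\to H$ with $v\mapsto f$.*

*Proof.* Let $\mathcal I=L[G]\otimes_{L[KZ]}Lv$, with generator $u=1\otimes v$. The central element $p$ acts by $p/d$. Hence
$$r:=dUu-au+\varphi^{-1}u=\frac dp\Big(\sum_i g_iu+\begin{pmatrix}1&0\\0&p\end{pmatrix}u\Big)-au,$$
and $r$ is $K$-fixed. Its image in $\rho$ has value $d\alpha^{-1}-a+\alpha=0$ at $1$, so this image is zero. This proves (2) for $v$. It also shows that $\rho$ is a quotient of $\rho'=\mathcal I/L[G]r$.

The space $\mathcal I$ is a direct sum of lines indexed by the vertices of the Bruhat–Tits tree $G/KZ$. Let $m\ge1$ and $K_m=1+p^mM_2(\mathbb Z_p)$, and consider a $K_m$-invariant linear form on $\rho'$. It satisfies one relation at each vertex, involving that vertex and all its neighbours.

At a vertex at distance $\ge m$ from the origin, the $p$ outward terms of the relation are equal, by $K_m$-invariance. So the form is determined by its values on the ball of radius $m$. These values satisfy the relations at the vertices at distance $<m$. Those relations are independent, as one sees by looking at outermost terms. Therefore $\dim\rho'^{K_m}$ is at most the number of vertices at distance $m$, which is $(p+1)p^{m-1}=\dim\rho^{K_m}$. Thus $\rho'=\rho$.

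Finally, $G=PKZ$ gives $\mathcal I=L[P/P_0]$ and $L[G]r=L[P]r$. This proves the second assertion. ∎

## 4. A model for $\pi$

By (W2) we have $N=N_0\subset N_1\subset\cdots$. Put $N_\infty=\bigcup_mN_m$. Each $N_m$ is free over $\Lambda$ on $\varphi^me_1,\varphi^me_2$, which is also a basis of $D$.

**Lemma 3.**

(a) *$N_{m+1}=\bigoplus_i g_iN_m$, and $N_{m+1}/N_m$ is a finitely generated $\mathcal O$-module of rank $p^m(p-1)h$.*

(b) *$N_\infty/\varpi^nN_\infty=D/\varpi^nD$ for all $n$.*

*Proof.* Write $e_j=\sum_i c_{ij}\varphi(e_i)$, with $C=(c_{ij})\in M_2(\Lambda)$. By (W3), $C(0)$ is the matrix of $\varphi^{-1}$ on $\Delta$.

(a) The first assertion follows from $\Lambda=\bigoplus_i(1+X)^i\varphi(\Lambda)$. It reduces the second to the case $m=0$.

The module $N_1/N=\operatorname{coker}C$ is killed by $q^h$. So it is finitely generated over $\mathcal O$, and $\det C$ divides $q^{2h}$. Thus $\det C$ is a unit times a monic polynomial whose roots all have valuation $1/(p-1)$. Since $\det C(0)=d$ has valuation $h$, this polynomial has degree $(p-1)h$. As $\Lambda[1/p]$ is a principal ideal domain, this degree is the rank of $\operatorname{coker}C$.

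(b) We have $N_m\cap\varpi^nD=\varpi^nN_m$ for each $m$, which gives injectivity. It suffices to prove surjectivity for $n=1$.

The matrix of the inclusion $N\subset N_2$ is $\varphi(C)C$, and
$$\varphi(C)C\equiv C(0)^2=aC(0)-d\equiv0\pmod{(\varpi,X)}.$$
Hence $N\subset XN_2+\varpi D$. Applying $\varphi^m$ gives $N_m\subset XN_{m+2}+\varpi D$. So the image of $N_\infty$ in $D/\varpi D$ is stable under $X^{-1}$. It is therefore an $\mathbb F((X))$-subspace, and it contains a basis. ∎

**Lemma 4.** *Let $x\in D$.*

(a) *If $\varphi x\in X^hN$, then $x\in X^hN$.*

(b) *If $\varphi^mx\in XN+\varpi^nD$, then $x\in XN+\varpi^nD$.*

*Proof.* Write $x=F_1e_1+F_2e_2$. Since $N\subset N_m$, the hypothesis gives $\varphi(F_j)\in X^h\Lambda$ in (a), and $\varphi^m(F_j)\in X\Lambda+\varpi^n\mathcal O_{\mathcal E}$ in (b). Applying $\psi$, respectively $\psi^m$, gives $F_j\in\Lambda$, respectively $F_j\in\Lambda+\varpi^n\mathcal O_{\mathcal E}$. On $\Lambda$, the map $\varphi$ preserves both the order of vanishing at $0$ and the constant term. Both claims follow. ∎

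By (W1) and (W2), $X^hN$ is $P^+$-stable. Define
$$A_m=N_m/X^hN,\qquad A=N_\infty/X^hN,\qquad M=\varinjlim\,(A\xrightarrow{\varphi}A\xrightarrow{\varphi}\cdots).$$
The $P^+$-module $A$ is $\mathcal O$-torsion-free, since it lies in $D/X^hN\cong(\mathcal O_{\mathcal E}/\Lambda)^2$. By Lemma 4(a), $\varphi$ is injective on $A$. Thus $A\subset M=\bigcup_m\varphi^{-m}A$. The action of $P^+$ extends to an action of $P$ on $M$, given by $g\varphi^{-m}x=\varphi^{-l}\big((\varphi^lg\varphi^{-m})x\big)$ for $x\in A$ and $l$ large.

**Proposition 5.** *There is a $P$-equivariant isomorphism $\iota:\pi\to M[1/p]$ that maps $L[P^+](v\otimes W)$ onto $A[1/p]$.*

*Proof.* **Step 1: two vectors.** Let $J=A_0[1/p]$. It is free of rank $2$ over $R=L[X]/(X^h)$. By (W1), $\Gamma$ acts on $X^iJ/X^{i+1}J$ through the character $t\mapsto t^i$. These characters are distinct, so $J$ is the direct sum of its $\Gamma$-eigenspaces. In particular, $\epsilon:J^\Gamma\to\Delta$ is an isomorphism.

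The subspace $\{x\in J:\varphi x\in J\}$ is $\Gamma$-stable, and it maps onto $\mathrm{Fil}^0\Delta$ by (W3). It therefore contains a $\Gamma$-fixed vector $z$ such that $\epsilon(z)$ spans $\mathrm{Fil}^0\Delta$. Put $y=\varphi z\in J^\Gamma$. Since $\mathrm{Fil}^0\Delta$ is not $\varphi$-stable, $\epsilon(z)$ and $\epsilon(y)=\varphi\epsilon(z)$ span $\Delta$. By Nakayama's lemma, $J=Rz+Ry$.

**Step 2: the map.** Let $\xi_1,\xi_2$ be the standard basis of $L^2$, and put $w=\xi_2^{h-1}\in W$. The vector $w$ is fixed by $\varphi$ and $\Gamma$. The space $W$ is free over $R$ on $w$, and $P$ acts trivially on $W/XW$.

Let $P$ act on $H=\mathrm{Hom}_L(W,M[1/p])$ by conjugation. The $P_0$-equivariant maps $W\to J$ are exactly the maps
$$f_x:Fw\mapsto Fx\quad(F\in R),\qquad\text{for }x\in J^\Gamma.$$
We have $\varphi f_z=f_y$, because both maps send $\varphi(Fw)=\varphi(F)w$ to $\varphi(F)y$.

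The map $Uf_y$ is $P_0$-equivariant and takes values in $\sum_i g_iJ=A_1[1/p]$. Its values are killed by $X^h$. But $X$ is invertible on $A_1[1/p]/J$, since that space is killed by $q^h$. So $Uf_y$ takes values in $J$. That is, $Uf_y=f_x$ with
$$x=\frac1p\sum_i g_i\big(f_y(g_i^{-1}w)\big)\in J^\Gamma .$$
As $g_i^{-1}w\in w+XW$, we get $\epsilon(x)=\varphi\epsilon(y)=\varphi^2\epsilon(z)$. By (1), $\epsilon(dx-ay+z)=0$. Since $\epsilon$ is injective on $J^\Gamma$, it follows that $dx-ay+z=0$. In other words,
$$d\,Uf_y-af_y+\varphi^{-1}f_y=0.$$
Lemma 2 now gives a $P$-map $\rho\to H$ with $v\mapsto f_y$ and $\varphi^{-1}v\mapsto f_z$. Equivalently, it gives a $P$-map $\iota:\rho\otimes W\to M[1/p]$.

**Step 3: bijectivity.** Put $\pi_0=(Lv+L\varphi^{-1}v)\otimes W$ and $\pi_{m+1}=\sum_i g_i\pi_m$. Then $\iota(\pi_0)=Ry+Rz=J$, so $\dim\pi_0=2h$. By Lemma 3(a), $\iota(\pi_m)=A_m[1/p]$ for all $m$.

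Since $g_i\varphi^{-1}v=v$, we have $\pi_1=(Lv+\sum_iLg_iv)\otimes W$. This space has dimension at most $(p+1)h$, and it contains $\pi_0$ by (2). Hence the $\pi_m$ increase. The $g_i$ give surjections $(\pi_{m+1}/\pi_m)^{\oplus p}\to\pi_{m+2}/\pi_{m+1}$, so
$$\dim\pi_{m+1}/\pi_m\le p^m(p-1)h=\operatorname{rank}A_{m+1}/A_m .$$
Therefore each surjection $\pi_m\to A_m[1/p]$ is bijective.

Every element of $P^+$ is a product of $g_i$'s times an element of $P_0$. Together with (2), this gives $\bigcup_m\pi_m=L[P^+](v\otimes W)$. So $\iota$ maps this space isomorphically onto $A[1/p]$. Its translates by the $\varphi^{-m}$ exhaust $\pi$, and those of $A[1/p]$ exhaust $M[1/p]$. Hence $\iota$ is bijective. ∎

## 5. Proof of Theorem A

Let $\Theta_0=v\otimes\mathrm{Sym}^{k-2}\mathcal O^2$. It is $KZ$-stable, because $p\in Z$ acts on $\pi$ by the unit $p^h/d$. Put
$$\Theta^+=\mathcal O[P^+]\Theta_0,\qquad \Theta=\mathcal O[G]\Theta_0=\mathcal O[P]\Theta_0=\bigcup_m\varphi^{-m}\Theta^+ .$$
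Identify $\pi$ with $M[1/p]$ by Proposition 5. Then $\Theta^+$ and $A=\mathcal O[P^+]A_0$ are finitely generated $\mathcal O[P^+]$-modules with the same $L$-span. After rescaling $\iota$, there is therefore a $c\ge0$ such that
$$\varpi^c\Theta^+\subset A\subset\Theta^+,\qquad\text{and hence}\qquad\varpi^c\Theta\subset M\subset\Theta. \tag{3}$$
Lemma 3(b) gives
$$A/\varpi^nA=D/(X^hN+\varpi^nD). \tag{4}$$
If $x\in A\cap\varpi^nM$, then $\varphi^mx\in\varpi^nA$ for some $m$. So Lemma 4(b) and (4) give
$$A\cap\varpi^nM\subset XA_0+\varpi^nA. \tag{5}$$

### 5.1. Existence of a norm

By (4), $A/(XA_0+\varpi A)=D/(XN+\varpi D)\ne0$. So (5) shows that $M\ne\varpi M$, and then (3) shows that $\Theta\ne\pi$. The proper $G$-stable subspace $\bigcap_n\varpi^n\Theta$ is zero, since $\pi$ is irreducible. Thus $\Theta$ is the unit ball of a $G$-invariant norm $\|\cdot\|$ with values in $|L|$.

Let $E$ be the completion and $\widehat\Theta$ its unit ball. Put $\sigma_n=\Theta/\varpi^n\Theta=\widehat\Theta/\varpi^n\widehat\Theta$. This is a smooth representation generated by the finite image of $\Theta_0$. Let $\sigma_n^+$ be the image of $\Theta^+$ in $\sigma_n$.

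### 5.2. Admissibility

By (3), $\sigma_n^+$ is a subquotient of $A/\varpi^{n+c}A$. By (4), the latter is a finite successive extension of copies of $\mathbb F((X))/\mathbb F[[X]]$. Hence $\sigma_n^+$ is an Artinian $\mathcal O[X]$-module.

Let $o$ be the origin of the tree. The module $g\Theta_0$ depends only on the vertex $go$. The vertices in $P^+o$ form one of the two half-trees obtained by removing the edge $\{o,\varphi^{-1}o\}$. The pro-$p$ Iwahori subgroup $I_1$ preserves both halves. The element $s=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ normalizes $I_1$ and exchanges the halves. Hence
$$\sigma_n=\sigma_n^++s\sigma_n^+,$$
and both summands are $I_1$-stable.

Since $n(1)\in I_1$, the first summand is Artinian over $\mathcal O[I_1]$. So is the second, by conjugation, and therefore so is $\sigma_n$. In particular, $\sigma_1^{I_1}$ is finite-dimensional. As $I_1$ is an open pro-$p$ subgroup, $\sigma_1$ is admissible, and hence so is $E$. By §2.2, $\sigma_1$ has finite length, and therefore so does each $\sigma_n$.

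### 5.3. The Galois representation

By (3) and (4), we have compatible $P^+$-equivariant maps
$$D/\varpi^nD\longrightarrow A/\varpi^nA\longrightarrow\sigma_n^+ .$$
The composite has open kernel, and its cokernel is killed by $\varpi^c$. Lemma 1(b) gives compatible maps of finite modules $V^0/\varpi^nV^0\to\mathbf V(\sigma_n)$, with cokernels killed by $\varpi^c$. Passing to the limit and inverting $p$ gives a surjection $V\to\mathbf V(E)$.

The target is non-zero by Lemma 1(a), and $V$ is irreducible. Thus $\mathbf V(E)\cong V$.

### 5.4. Irreducibility

Let $Y\subsetneq E$ be a closed $G$-stable subspace. Since $\pi$ is dense and irreducible, $Y\cap\pi=0$. So $E/Y$ is infinite-dimensional, and $\mathbf V(E/Y)\ne0$. By exactness and the irreducibility of $V$, we get $\mathbf V(Y)=0$. Hence $Y$ is finite-dimensional. We show that $Y\subset\pi$, which forces $Y=0$.

Let $\widehat M$ be the closure of $M$ in $E$. By (3), it is an open bounded $P$-stable lattice. The image $Y_n$ of $Y\cap\widehat M$ in $\widehat M/\varpi^n\widehat M=M/\varpi^nM$ is finite and $P$-stable. This has two consequences.

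- The divisible group $n(\mathbb Q_p)$ acts trivially on $Y_n$, so $XY_n=0$.
- For large $m$, $Y_n=\varphi^mY_n$ lies in the image of $A$.

So any $e\in Y\cap\widehat M$ is congruent modulo $\varpi^n\widehat M$ to some $x\in A$ with $Xx\in\varpi^nM$. By (5), a lift $\tilde x\in N_\infty$ of $x$ satisfies $X\tilde x\in XN+\varpi^nD$. Since $X$ is invertible on $D$, we get $\tilde x\in N+\varpi^nD$. By (4), $x\in A_0+\varpi^nA$.

Thus $e\in A_0+\varpi^n\widehat M$ for every $n$. The finite-dimensional subspace $A_0[1/p]\subset\pi$ is closed in $E$, so $e\in\pi$, as required.

### 5.5. All invariant norms are equivalent

Let $\|\cdot\|'$ be any $G$-invariant norm on $\pi$. Rescale it so that it is at most $1$ on $\Theta_0$, and hence on $\Theta$. It extends to a continuous invariant seminorm on $E$, whose kernel is zero by §5.4.

Put $S_r=\{x\in\widehat\Theta:\|x\|'\le|\varpi|^r\}$. Since $\sigma_n$ has finite length, the images of the $S_r$ in $\sigma_n$ stabilize as $r\to\infty$, say to $\tau_n$. The maps $\tau_{n+1}\to\tau_n$ are surjective. An element of $\varprojlim\tau_n\subset\widehat\Theta$ lies in $S_n+\varpi^n\widehat\Theta=S_n$ for every $n$, so it is zero. Hence $\tau_1=0$, that is, $S_r\subset\varpi\widehat\Theta$ for some $r$. Therefore
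$$|\varpi|^r\|x\|\le\|x\|'\le\|x\|\qquad(x\in\pi).$$

So the completion for $\|\cdot\|'$ is again $E$, and its unit ball $E^0$ is commensurable with $\widehat\Theta$. In particular, $E^0/\varpi E^0$ has finite length, and $E^0$ gives the same $\mathbf V(E)$. This proves Theorem A, and with it Corollary B. ∎
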